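\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\def\BR{\mathbb R}
\def\BT{\mathbb T}
\def\BC{\mathbb C}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cX{\mathcal X}
\def\Om{\Omega}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\pa{\partial}
\def\nb{\nabla}
\def\ov{\overline}
\def\f{\frac}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\Large\bf Lipschitz Stability and Its Sharp Spin Threshold for the Recovery of Electromagnetic Fields from Quantum Currents}
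\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the current density of $N$ interacting quantum particles determines the time-dependent electromagnetic field acting on them. This assertion, due to Ghosh, Dhara and Vignale, is the basis of time-dependent current-density functional theory, and in the continuum it has rested on Taylor expansions in time. Combining one time differentiation with elliptic estimates on time slices, we prove uniqueness and Lipschitz stability without analyticity, as long as the density is positive. Coulomb interactions and point nuclei are allowed, and so is a spin coupling with any gyromagnetic factor $|g|<2$. This range is optimal. For the Pauli equation, where $g=2$, we construct two different $C^\infty$ fields which produce the same density and the same current from the same ground state. For $|g|>2$ the Lipschitz estimate fails.

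\medskip
\noindent{\bf Keywords } Inverse coefficient problem, Magnetic Schr\"odinger equation, Pauli equation, Current-density functional theory, Non-uniqueness
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\Om$ be the torus $\BT^3=(\BR/2\pi\mathbb Z)^3$ or the space $\BR^3$, and let $T>0$, $N\ge1$ and $\ka\in\BR$. For a wave function $\psi(t)\in L^2(\Om^N;(\BC^2)^{\otimes N})$ we consider
\begin{equation}\label{eq-gov}
\begin{gathered}
\ri\,\pa_t\psi=\cH(t)\psi\quad(0<t<T),\\
\cH(t):=\sum_{j=1}^N\Big\{(-\ri\nb_j+A(x_j,t))^2+\ka\,\si_j\cdot\curl A(x_j,t)+V(x_j,t)\Big\}+W.
\end{gathered}
\end{equation}
Here $A$ and $V$ are real vector and scalar potentials, $\si_j$ is the vector of Pauli matrices of the $j$th particle, and $g=2\ka$ is the gyromagnetic factor. The interaction $W$ is a given real function on $\Om^N$ with
\begin{equation}\label{eq-W}
\|Wu\|_{L^2}\le C\|u\|_{H^1}.
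\end{equation}
By Hardy's inequality, this includes the Coulomb interaction. The choice $\ka=0$ gives the magnetic Schr\"odinger equation, and $\ka=1$ gives the Pauli equation.

Let $(u,w)_j(x)$ be the integral of $\ov u\cdot w$ over all variables except $x_j=x$. The density and the current are
\[\rho:=\sum_j(\psi,\psi)_j,\qquad J:=\sum_j\Big\{\rIm(\psi,\nb_j\psi)_j+\f\ka2\curl(\psi,\si_j\psi)_j\Big\}+\rho A,\]
and they satisfy $\pa_t\rho+2\rdiv J=0$. Both are invariant under the gauge transformation
\[(A,V,\psi)\mapsto\big(A+\nb\theta,\ V+\pa_t\theta,\ \e^{-\ri\sum_j\theta(x_j,t)}\psi\big).\]
We remove this freedom by imposing the Coulomb gauge
\begin{equation}\label{eq-gauge}
\rdiv A=0,\qquad\mbox{and}\quad\int_\Om V\,\rd x=0\ \mbox{ if }\Om=\BT^3.
\end{equation}
On $\BR^3$ the additive constant in $V$ is fixed by integrability. Our subject is the following inverse problem.

\begin{prob}\label{prob}
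Determine $A(x,t)$ and $V(x,t)$ from the initial state $\psi(0)$ and the current $J|_{\Om\times(0,T)}$, where

{\bf Case (I).} $\Om=\BT^3$, or

{\bf Case (II).} $\Om=\BR^3$, and the sources $\Delta A$, $\Delta V$ are known outside a compact set $K$.
\end{prob}

Uniqueness in this problem is what allows one to describe a many-electron system by its current instead of its wave function. For $A=0$, the analogous statement that $\rho$ determines $V$ goes back to Runge and Gross \cite{RG84}. The extension to vector potentials was put forward by Ghosh and Dhara \cite{GD88} and by Vignale \cite{V04}, who adapted the construction of van Leeuwen \cite{vL99}. It is the starting point of time-dependent current-density functional theory, which is used for magnetic fields and for exchange-correlation effects with memory (see Vignale and Kohn \cite{VK96}). The standard formulation has $\ka=0$. The Pauli coupling and its magnetization current enter the extension to quantum electrodynamics in Ruggenthaler et al.\ \cite{R14}.

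The arguments in \cite{RG84,GD88,V04} compare Taylor coefficients at $t=0$, so they need analyticity in time. Fournais, Lampart, Lewin and {\O}stergaard S{\o}rensen \cite{FLLS16} made this method rigorous for smooth scalar potentials, and showed that Coulomb singularities in general stop the expansion after finitely many terms. Very recently, Lauritsen, Lewin and Oldenburg proved existence and uniqueness of a scalar potential with a prescribed density on the torus, first under analyticity in space \cite{LLO26a} and then in Sobolev spaces \cite{LLO26b}. These are the closest rigorous results in the continuum, and their unknown is the scalar potential. For currents and vector potentials, rigorous theorems are available on finite lattices; see Tokatly \cite{T11} and Canc\`es et al.\ \cite{C26}. We are not aware of a proof or a counterexample for Problem \ref{prob} without analyticity.

Our approach shares some features with the work of Jiang, Liu and Yamamoto \cite{JLY15} on an inverse source problem for hyperbolic equations. They extended the method of Bukhgeim and Klibanov \cite{BK81} to principal parts which do not commute with $\pa_t$. Their idea is to differentiate in time only finitely often, to control the remaining top-order terms by an elliptic estimate at each fixed time, and to absorb the result in a weighted inequality. We also apply a time differentiation and fixed-time elliptic estimates, here to the difference of two solutions of \eqref{eq-gov}. Positivity of $\rho$ is analogous to their non-vanishing condition on the known factor of the source. Since our data are interior, a weight depending only on $t$ suffices.

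The new difficulty is that the unknown vector potential enters the energy with a negative sign. We show that its top-order contribution is at most $\ka^2$ times the kinetic energy, which gives Lipschitz stability for $|\ka|<1$. We then prove that uniqueness itself is false for $|\ka|=1$, even for smooth fields and a constant density.

Section \ref{sec-main} collects facts on the forward problem and states the results. The stability is proved in Section \ref{sec-stab}, and the counterexamples are constructed in Section \ref{sec-cex}. Section \ref{sec-con} contains concluding remarks. Three lemmas are proved in the appendices.

\section{Preliminaries and Main Results}\label{sec-main}

We write $\ip{\,\cdot\,,\,\cdot\,}$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Om^N)$, the former being antilinear in its first argument. We call $(A,V)$ \emph{admissible} if it satisfies \eqref{eq-gauge} and
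\[A\in W^{2,\infty}(0,T;H^1(\Om)),\qquad V\in W^{2,\infty}(0,T;L^2(\Om)+L^6(\Om)).\]
Thus $V$ may contain the Coulomb potentials of fixed point nuclei with unknown positions and charges. In Case (I) we set $\om:=\Om$. In Case (II) we fix a bounded open set $\om\supset K$, and we compare only pairs with
\begin{equation}\label{eq-supp}
\supp\Delta(A_2-A_1)(t)\cup\supp\Delta(V_2-V_1)(t)\subset K\quad(0\le t\le T).
\end{equation}

We need the following facts on the forward problem, which are proved in Appendix \ref{app-fwd}.

\begin{lem}\label{lem-fwd}
Let $(A,V)$ be admissible.

{\rm(a)} Each $\cH(t)$ is self-adjoint with domain $H^2$. For $\psi(0)\in H^2$, equation \eqref{eq-gov} has a unique solution in $C([0,T];H^2)\cap C^1([0,T];L^2)$.

{\rm(b)} The map $\psi(0)\mapsto\psi$ is bounded from the domain $D(\cH(0)^2)$ to $W^{1,\infty}(0,T;H^2)$.

{\rm(c)} Let $N\ge2$ and let $W$ be symmetric under permutations. Then $\rho>0$ on $\ov\om\times[0,T]$ for an open dense set of $\psi(0)$ in the antisymmetric subspace of $D(\cH(0)^2)$.
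\end{lem}

For comparison, we recall what the Taylor method gives for scalar potentials. This result is not used below.

\begin{lem}[see Fournais et al.\ \cite{FLLS16}]
Let $\Om=\BR^3$ and $A=0$. Let the pair interaction and $V_1,V_2$ be smooth with all derivatives bounded. Let the common fermionic or bosonic initial state belong to every $H^k$, with $\rho(0)>0$ almost everywhere. If $V_1-V_2$ is analytic in $t$ and $\rho_1=\rho_2$, then $V_1-V_2$ depends only on $t$.
\end{lem}

Set $\cX:=H^{-1}(\Om)+L^6(\Om)$, the dual of $H^1(\Om)\cap L^{6/5}(\Om)$. On the torus $\cX=H^{-1}(\Om)$. Our first main result is the following estimate.

\begin{thm}\label{thm-stab}
Let $|\ka|<1$. For $\ell=1,2$, let $\psi_\ell$ solve \eqref{eq-gov} with admissible potentials $(A_\ell,V_\ell)$, which satisfy \eqref{eq-supp} in Case {\rm(II)}. Assume that there are constants $M,r_0>0$ with
\begin{gather}
\|A_\ell\|_{W^{1,\infty}(0,T;H^1)}+\|V_\ell\|_{W^{1,\infty}(0,T;L^2+L^6)}+\|\psi_\ell\|_{W^{1,\infty}(0,T;H^2)}\le M,\label{eq-M}\\
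\rho_1\ge r_0\quad\mbox{in }\om\times[0,T].\label{eq-pos}
\end{gather}
Then there is $C=C(M,r_0,\ka,N,W,K,\om,T)>0$ such that
\begin{multline}\label{eq-stab}
\|A_2-A_1\|_{L^\infty(0,T;L^2)}+\|V_2-V_1\|_{L^2(0,T;\cX)}+\|\psi_2-\psi_1\|_{L^\infty(0,T;H^1)}\\
\le C\left(\|\psi_2(0)-\psi_1(0)\|_{H^1}+\|D\|_{L^2(0,T)}\right),
\end{multline}
where $d:=J_2-J_1$ and
\[D(t):=\|d(t)\|_{L^2}+\|\pa_td(t)\|_{L^2}+\|\rdiv d(t)\|_{H^1\cap L^{6/5}}.\]
\end{thm}

For uniqueness, nothing has to be assumed about the second wave function.

\begin{cor}\label{cor}
Let $|\ka|<1$, and let $(A_1,V_1)$, $(A_2,V_2)$ be admissible and satisfy \eqref{eq-supp} in Case {\rm(II)}. Let both systems start from the same state $\psi_0\in D(\cH_1(0)^2)$, for example an eigenfunction of $\cH_1(0)$. If $\rho_1>0$ on $\ov\om\times[0,T]$ and $J_1=J_2$, then $A_1=A_2$ and $V_1=V_2$.
\end{cor}

The density is continuous, so the positivity condition holds for small $T$ whenever $\rho_1(0)>0$ on $\ov\om$. By Lemma \ref{lem-fwd}(c), for $N\ge2$ fermions it holds for any given $T$ and generic $\psi_0$. With $\ka=0$, Corollary \ref{cor} is the uniqueness theorem of \cite{GD88,V04}, now for Coulomb systems and without analyticity in time or space.

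Our second main result shows that the range of $\ka$ in Theorem \ref{thm-stab} cannot be enlarged.

\begin{thm}\label{thm-cex}
Let $\Om=\BT^3$, $N=1$ and $W=0$.

{\rm(a)} Let $|\ka|=1$. There exist $T>0$ and two $C^\infty$ solutions $(A_\ell,V_\ell,\psi_\ell)$ of \eqref{eq-gov} and \eqref{eq-gauge} on $\Om\times(-\infty,T]$ with the following properties. For $t\le0$ they coincide and are independent of $t$, and $\psi_\ell$ is a ground state. For all $t\le T$,
\[\rho_1=\rho_2=1,\qquad J_1=J_2.\]
However, $\curl A_1(t)\ne\curl A_2(t)$ for a sequence of times $t\downarrow0$.

{\rm(b)} Let $|\ka|>1$ and $T>0$. There are $M,r_0>0$ for which \eqref{eq-stab} holds with no constant $C$, even among smooth solutions.
\end{thm}

The two fields in (a) have the same Taylor series at $t=0$, so no expansion in time can tell them apart. The value $g=2$ is also known to be critical for the stability of atoms in magnetic fields, because of zero modes; see Fr\"ohlich, Lieb and Loss \cite{FLL86} and Loss and Yau \cite{LY86}. The ground state in (a) is a zero mode on the torus.

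In what follows, $C>0$ stands for various constants. In the proof of Theorem \ref{thm-stab} they depend only on the quantities listed there.

\section{Proof of Theorem \ref{thm-stab}}\label{sec-stab}

We first write \eqref{eq-gov} in terms of the symmetric real bilinear maps
\begin{align*}
\rho[u,w]&:=\sum_j\rRe(u,w)_j,\\
\Pi[u,w]&:=\f12\sum_j\big\{\rIm(u,\nb_jw)_j+\rIm(w,\nb_ju)_j+\ka\curl\rRe(u,\si_jw)_j\big\}.
\end{align*}
Then $\rho=\rho[\psi,\psi]$ and $J=\Pi[\psi,\psi]+\rho A$. For a real function $f$ and a real vector field $Y$ on $\Om$, put $\widehat f:=\sum_jf(x_j)$ and
\[G(Y):=\sum_j\Big\{-\ri Y(x_j)\cdot\nb_j-\f\ri2\rdiv Y(x_j)+\f\ka2\si_j\cdot\curl Y(x_j)\Big\}.\]
We have $\cH=-\Delta+W+2G(A)+\widehat{|A|^2}+\widehat V$, and integration by parts gives
\begin{gather}
\rRe\ip{u,\widehat fw}=\int_\Om f\rho[u,w],\qquad\rRe\ip{u,G(Y)w}=\int_\Om Y\cdot\Pi[u,w],\label{eq-dual}\\
2\rho[u,\ri G(Y)u]=\rdiv(\rho[u,u]Y).\label{eq-transp}
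\end{gather}
For \eqref{eq-transp}, take the marginals of the pointwise identity $2\rRe(\ov u\cdot\ri G(Y)u)=\sum_j\rdiv_j(|u|^2Y(x_j))$. The spin term drops out because it is a Hermitian matrix.

Let $\|u\|_{(p)}:=\max_j\|(u,u)_j^{1/2}\|_{L^p(\Om)}$. By the Minkowski inequality and the Sobolev embedding in three dimensions, for $p=3,4,6,\infty$ this norm is bounded by the norm of $H^{1/2},H^{3/4},H^1,H^{7/4}$, respectively. H\"older's inequality, \eqref{eq-W} and \eqref{eq-M} then yield
\begin{gather}
\|\rho[u,w]\|_{H^1\cap L^{6/5}}+\|\Pi[u,w]\|_{L^2}\le C\|u\|_{H^1}\|w\|_{H^2},\label{eq-b1}\\
\|\rho[u,w]\|_{H^2}\le C\|u\|_{H^2}\|w\|_{H^2},\qquad\|G(Y)w\|_{H^1}\le C\|Y\|_{H^2}\|w\|_{H^2},\label{eq-b2}\\
|\ip{u,(\cH_\ell+\Delta)w}|+|\ip{u,(\pa_t\cH_\ell)w}|\le C\left(\|u\|_{H^1}\|w\|_{H^{3/4}}+\|u\|_{H^{3/4}}\|w\|_{H^1}\right).\label{eq-b3}
\end{gather}

Denote averages by a star, so that $\psi_*:=(\psi_1+\psi_2)/2$, and likewise for $\rho_*$, $A_*$ and $\cH_*$. From now on set
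\[\vp:=\psi_2-\psi_1,\quad a:=A_2-A_1,\quad v:=V_2-V_1,\quad w:=v+2a\cdot A_*,\quad r:=\rho_2-\rho_1.\]
Subtracting the equations, the currents and the densities, we obtain
\begin{gather}
\ri\,\pa_t\vp=\cH_*\vp+\cK\psi_*,\qquad\cK:=2G(a)+\widehat w,\label{eq-diff}\\
2\Pi[\vp,\psi_*]+\rho_*a=d-rA_*,\label{eq-cur}\\
r=2\rho[\vp,\psi_*],\qquad\pa_tr=-2\rdiv d,\qquad\rho[\psi_*,\psi_*]=\rho_*-\tfrac14\rho[\vp,\vp].\label{eq-den}
\end{gather}
In particular $D$ is bounded, by \eqref{eq-b1}. Differentiating \eqref{eq-cur} once in time gives
\begin{equation}\label{eq-Z}
2\Pi[\pa_t\vp,\psi_*]+\rho_*\pa_ta=Z:=\pa_t(d-rA_*)-(\pa_t\rho_*)a-2\Pi[\vp,\pa_t\psi_*].
\end{equation}
Since $\pa_t\rho_*$ is bounded in $H^2\subset L^\infty$, it follows from \eqref{eq-b1} and \eqref{eq-den} that
\begin{equation}\label{eq-est-Z}
\|Z\|_{L^2}\le C\left(\|\vp\|_{H^1}+\|a\|_{L^2}+D\right).
\end{equation}

The proof relies on two estimates at fixed time. They play the role of the elliptic estimate in \cite[Lemma 3.1]{JLY15}.

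\begin{lem}\label{lem-slice}
For almost every $t\in(0,T)$, with $C$ independent of $t$,
\begin{gather}
C^{-1}\|a\|_{L^2}\le\|\sqrt{\rho_*}\,a\|_{L^2}\le|\ka|\,\|\nb\vp\|+C\left(\|\vp\|_{H^{1/2}}+\|d\|_{L^2}\right),\label{eq-est-a}\\
\|v\|_\cX+\|w\|_\cX\le C\left(\|\vp\|_{H^1}+D\right).\label{eq-est-v}
\end{gather}
\end{lem}

The proof is given in Appendix \ref{app-slice}. The exact coefficient $|\ka|$ in \eqref{eq-est-a} is essential.

\begin{proof}[Completion of the proof of Theorem \ref{thm-stab}]
For a constant $\Lambda>0$, define the Lipschitz function
\[\cE(t):=\ip{\vp,\cH_*\vp}-\int_\Om\rho_*|a|^2+\Lambda\left(\|\vp\|^2+\|d\|_{L^2}^2\right).\]
By \eqref{eq-b3}, \eqref{eq-est-a} and $|\ka|<1$, the sum of its first two terms is at least
\[\f{1-\ka^2}2\|\nb\vp\|^2-C\|\vp\|_{H^1}\|\vp\|_{H^{3/4}}-C\|d\|_{L^2}^2.\]
By interpolation we can therefore fix $\Lambda$ so that
\begin{equation}\label{eq-coer}
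\f{1-\ka^2}4\|\vp\|_{H^1}^2\le\cE\le C\left(\|\vp\|_{H^1}^2+\|d\|_{L^2}^2\right).
\end{equation}

Next we differentiate $\cE$. Since $\rRe\ip{\pa_t\vp,\ri\,\pa_t\vp}=0$, equation \eqref{eq-diff} gives
\[\f\rd{\rd t}\ip{\vp,\cH_*\vp}=\ip{\vp,(\pa_t\cH_*)\vp}-2\rRe\ip{\pa_t\vp,\cK\psi_*}.\]
A direct estimate of the last term would lose derivatives. Instead we use \eqref{eq-dual}, \eqref{eq-Z} and \eqref{eq-den} to write
\begin{align*}
2\rRe\ip{\pa_t\vp,\cK\psi_*}&=4\int_\Om a\cdot\Pi[\pa_t\vp,\psi_*]+2\int_\Om w\,\rho[\pa_t\vp,\psi_*]\\
&=2\int_\Om a\cdot(Z-\rho_*\pa_ta)-2\int_\Om w\left(\rdiv d+\rho[\vp,\pa_t\psi_*]\right).
\end{align*}
The term with $\pa_ta$ is cancelled by the second term of $\cE$:
\begin{align*}
\f\rd{\rd t}\Big(\ip{\vp,\cH_*\vp}-\int_\Om\rho_*|a|^2\Big)&=\ip{\vp,(\pa_t\cH_*)\vp}-2\int_\Om a\cdot Z-\int_\Om(\pa_t\rho_*)|a|^2\\
&\quad+2\int_\Om w\left(\rdiv d+\rho[\vp,\pa_t\psi_*]\right).
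\end{align*}
Moreover,
\[\f\rd{\rd t}\|\vp\|^2=2\rRe\ip{\ri\vp,\cK\psi_*}=4\int_\Om a\cdot\Pi[\ri\vp,\psi_*]+2\int_\Om w\,\rho[\ri\vp,\psi_*].\]
By \eqref{eq-b1}, \eqref{eq-b3}, \eqref{eq-est-Z} and Lemma \ref{lem-slice}, each term on these two right-hand sides is bounded by $C(\|\vp\|_{H^1}^2+D^2)$. So is the derivative of $\|d\|_{L^2}^2$. Hence $\cE'\le C\cE+CD^2$ by \eqref{eq-coer}. For $s>0$ and $0\le t_1\le T$ this implies
\[\cE(t_1)\e^{-2st_1}+2s\int_0^{t_1}\cE\,\e^{-2st}\,\rd t\le\cE(0)+C\int_0^{t_1}(\cE+D^2)\,\e^{-2st}\,\rd t.\]
We fix $s$ so large that the integral of $\cE$ on the right is absorbed. Since $\sup_t\|d\|_{L^2}\le C\|D\|_{L^2(0,T)}$, we obtain the bound on $\vp$ in \eqref{eq-stab} from \eqref{eq-coer}. The bounds on $a$ and $v$ follow from Lemma \ref{lem-slice}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to prove $\cH_1(0)=\cH_2(0)$, because Lemma \ref{lem-fwd}(b) then gives \eqref{eq-M}. The identities \eqref{eq-diff}--\eqref{eq-den} hold for the solutions in Lemma \ref{lem-fwd}(a), with $d=0$ and $r=0$. At $t=0$, \eqref{eq-cur} gives $a(0)=0$ in $\om$. Hence $a(0)=0$ by inequality \eqref{eq-ext} of Appendix \ref{app-slice}, which involves only the potentials. Consequently $\ri\,\pa_t\vp(0)=\widehat{v(0)}\psi_0$.

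Let $f\in C_0^\infty(\om)$ and $Y:=\nb f/\rho_1(0)$. We test \eqref{eq-cur} with $Y$, divide by $t$ and let $t\downarrow0$. By $\rdiv\pa_ta=0$, \eqref{eq-dual} and \eqref{eq-transp},
\[0=2\rRe\ip{\pa_t\vp(0),G(Y)\psi_0}=2\rRe\ip{\widehat{v(0)}\psi_0,\ri G(Y)\psi_0}=\int_\Om v(0)\Delta f.\]
Thus $v(0)=0$, again by \eqref{eq-ext}.
\end{proof}

\section{Proof of Theorem \ref{thm-cex}}\label{sec-cex}

In this section all functions depend only on $t$ and the first coordinate of $\BT^3$, which we call $x$. Subscripts $t,x,s,y$ denote derivatives. We shall reduce part (a) to the real system
\begin{equation}\label{eq-pq}
p_t=-cq,\qquad q_t=cp-Rp_{xx},\qquad R:=\sqrt{1-p^2-q^2}.
\end{equation}
It has the solution $p=q=0$ for every coefficient $c$. The main task is to find a coefficient for which there is a second solution.

\begin{lem}\label{lem-pq}
There exist $T>0$ and $p,q,c\in C^\infty(\BR\times(-\infty,T])$, $\pi$-periodic in $x$, which satisfy $p^2+q^2<1$ and \eqref{eq-pq}, vanish for $t\le0$, and have $q(t)\not\equiv0$ for a sequence $t\downarrow0$.
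\end{lem}

We construct a solution which dies out in finite time by passing to ever higher frequencies, and then reverse time. This scheme is classical for linear equations (see Pli\'s \cite{P63}). The use of parametric resonance in it follows Colombini, Jannelli and Spagnolo \cite{CJS87}. Here, however, the system is nonlinear, and there is no free lower-order coefficient to absorb errors. We therefore need an exact gluing lemma.

Given $t_k$ and $\ve_k>0$, we introduce the \emph{variables of level $k$} by
\[y=2^kx,\quad s=k^4(t-t_k),\quad p=\ve_k\de_kP,\quad q=\ve_kQ,\quad c=c_kb,\]
where $\de_k:=k^44^{-k}$ and $c_k:=k^84^{-k}$. Then \eqref{eq-pq} becomes
\begin{equation}\label{eq-PQ}
P_s=-bQ,\qquad Q_s=\de_k^2bP-RP_{yy},\qquad R=\sqrt{1-\ve_k^2(\de_k^2P^2+Q^2)}.
\end{equation}
For $b=1$ this is the quasilinear wave equation
\begin{equation}\label{eq-wave}
P_{ss}-RP_{yy}+\de_k^2P=0,\qquad Q=-P_s.
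\end{equation}
A sequence of functions indexed by $k$ is called \emph{negligible} if each of its $C^m$ norms is $O(2^{-lk})$ for every $l$.

\begin{lem}\label{lem-glue}
Let $I=[-\tau,\tau]$ with $0<\tau<1$, let $\be''+\be=0$ with $\be'\ne0$ on $I$, and let $\ve_k\to0$. Let $P_k^\pm$ be smooth solutions of \eqref{eq-wave} for $s\in I$, odd and $4\pi$-periodic in $y$. Suppose that $P_k^\pm\to\be(s)\sin y$ in $C^\infty$ and that $P_k^+-P_k^-$ is negligible.

Then, for large $k$, system \eqref{eq-PQ} has a smooth $4\pi$-periodic solution $(P,Q,b)$ for $s\in I$ which equals $(P_k^\pm,-\pa_sP_k^\pm,1)$ near $s=\pm\tau$. Its difference from $(P_k^-,-\pa_sP_k^-,1)$ is negligible.
\end{lem}

The proof is given in Appendix \ref{app-glue}.

\begin{proof}[Proof of Lemma \ref{lem-pq}]
{\bf Step 1. A resonant coefficient.} Suppose that $b=b(s)$, and replace $R$ by $1$. Then \eqref{eq-PQ} has the solutions $(P,Q)=(\be(s),\al(s))\sin jy$, where
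\begin{equation}\label{eq-mode}
\be'=-b\al,\qquad\al'=(j^2+\de_k^2b)\be.
\end{equation}
We call them $j$-modes. For $j=1$ and $\de_k=0$, the periodic coefficient equal to $1$ for a time $\pi/2$ and to $4$ for a time $\pi/4$ has monodromy eigenvalues $-2$ and $-1/2$. Mollifying it, we obtain a smooth function $1\le b_\circ\le4$ of period $L=3\pi/4$ with the following property. For large $k$, the monodromy matrix of the $1$-mode has a real eigenvalue of modulus less than $2/3$, with unit eigenvectors $e_k\to e_\infty$.

By shifting the origin of $s$, we may assume that $b_\circ=1$ on some $I=[-\tau,\tau]$ with $\tau<1$, and that the limiting mode with value $e_\infty$ at $s=0$ has $\be'=-\al\ne0$ on $I$. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $s\le-\tau/2$ and $\chi=1$ for $s\ge\tau/2$. Put
\[b_k(s):=\begin{cases}b_\circ(s),&-\tau\le s\le k^2L,\\1+(c_{k+1}/c_k-1)\chi(s-k^2L-1),&s\ge k^2L.\end{cases}\]
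For large $k$ we have $1/4\le b_k\le4$, and each derivative of $b_k$ is bounded uniformly in $k$.

{\bf Step 2. The linear solutions.} At level $k$, with $b=b_k$, we take the sum of two modes. The first is the $1$-mode with value $e_k$ at $s=0$. It is $O((2/3)^{k^2})$ on $[k^2L,k^2L+11]$. The second is a $2$-mode $(\be,\al)$ whose length equals $\eta_k:=(3/4)^{k^2}$ at $s=k^2L$ and is at most $\eta_k$ at $s=0$. It exists because the propagator of \eqref{eq-mode} has determinant one.

For $s\ge k^2L+2$ we have $c=c_{k+1}$. In the variables of level $k+1$, our $2$-mode is then a $1$-mode with $b=1$. It runs around an ellipse, with a period less than $7$ in the time of level $k$. Hence there are $S_k\in[k^2L+3,k^2L+10]$ and $\ve_{k+1}>0$ such that
\[\ve_k\Big(\f{\de_k}{\de_{k+1}}\be(S_k),\ \al(S_k)\Big)=\ve_{k+1}e_{k+1}.\]
We set $t_{k+1}:=t_k+k^{-4}S_k$. Starting at some large index, this defines $\ve_k$ and $t_k$ recursively. Since $\de_k/\de_{k+1}\to4$,
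\[C^{-1}\eta_k\le\ve_{k+1}/\ve_k\le C\eta_k,\qquad\ve_k\le C\e^{-k^3/C},\qquad t_k\uparrow t_\infty<\infty.\]
By construction, near $t_{k+1}$ the $2$-mode of level $k$ and the $1$-mode of level $k+1$ are the same function of $(x,t)$.

{\bf Step 3. The nonlinear solutions.} Let $U_k=(P,Q)$ solve \eqref{eq-PQ} with $b=b_k$ and with the same data at $s=0$ as the sum in Step 2. Equivalently, $P$ solves the strictly hyperbolic equation
\[(P_s/b_k)_s=RP_{yy}-\de_k^2b_kP.\]
As long as $\ve_k\|(P,Q)\|_{H^3\times H^2}$ stays below a small constant, the standard energy estimates bound every $C^m$ norm by $C_m\e^{C_m|s|}$. Now $S_k=O(k^2)$, and $\ve_k\e^{Ck^2}\to0$ for every $C$. Thus, for large $k$, the solution is smooth on $[-\tau,S_k+1]$. It is odd and $2\pi$-periodic in $y$ by uniqueness. Treating $(R-1)P_{yy}$ as a source, we see that it differs from the linear solution by $O(\ve_k^2\e^{C_mk^2})$ in $C^m$.

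{\bf Step 4. Gluing.} Express $U_{k-1}$ and $U_k$ in the variables of level $k$, for $s\in I$. Both solve \eqref{eq-wave} and are odd and $4\pi$-periodic. Their differences from the $1$-mode of level $k$ are, in $C^m$,
\[O\big((8/9)^{(k-1)^2}+\ve_{k-1}^2\e^{C_mk^2}\big)\quad\mbox{and}\quad O\big(\eta_k+\ve_k^2\e^{C_mk^2}\big),\]
respectively. Both are negligible, so Lemma \ref{lem-glue} joins $U_{k-1}$ to $U_k$ for all $k$ greater than some $k_0\ge2$. We obtain a smooth $\pi$-periodic solution of \eqref{eq-pq} on $[t_{k_0},t_\infty)$, with $q(t_k)\not\equiv0$ for large $k$.

Every derivative of $p,q,c$ tends uniformly to zero as $t\uparrow t_\infty$. For $p$ and $q$ this follows from the decay of $\ve_k$. At level $k$, the coefficient $c$ is the sum of $c_kb_k(k^4(t-t_k))$ and a negligible function. The first summand is independent of $x$, and its $m$th time derivative is $O(k^{4m+8}4^{-k})$. The second remains negligible in the variables $(x,t)$.

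We may therefore extend $p,q,c$ smoothly by zero for $t\ge t_\infty$. The triple $(-p,q,c)(x,t_\infty-t)$ again solves \eqref{eq-pq} and has the required properties.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-cex}]
(a) First let $\ka=1$. We describe the spinor by its spin vector, as in Takabayasi \cite{T55}. Introduce the positive orthonormal frame
\[f_1:=(1,0,0),\qquad f_2:=(0,\cos x,\sin x),\qquad f_3:=(0,-\sin x,\cos x),\]
and let $c$ be as in Lemma \ref{lem-pq}. Since $c$ is $\pi$-periodic, $\f12cf_3$ has mean zero. Let $J_c$ be its periodic primitive in $x$ with mean zero.

Let $(p,q)$ be either the solution in Lemma \ref{lem-pq} or the zero solution. By \eqref{eq-pq}, the unit vector $n:=pf_1+Rf_2+qf_3$ satisfies
\begin{equation}\label{eq-n}
n_t=n\times(p_{xx}f_1+cf_2).
\end{equation}
Fix a smooth map $z:\mathbb S^2\setminus\{f_1\}\to\BC^2$ with $|z|=1$ and $\ov{z(n)}\cdot\si z(n)=n$, and define
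\[\psi:=z(n),\qquad A_\parallel:=-\rIm(\ov\psi\cdot\psi_x),\qquad A_\perp:=J_c-\tfrac12f_1\times n_x,\qquad A:=A_\parallel f_1+A_\perp.\]
Since $\curl n=f_1\times n_x$, we have $\rho=1$ and $J=J_c$ for both choices of $(p,q)$. The magnetic field is
\begin{equation}\label{eq-B}
B:=f_1\times A_x=\tfrac12\left(n_{xx}-p_{xx}f_1-cf_2\right).
\end{equation}

It remains to find $V$. Put $\pa_A:=\pa_x+\ri A_\parallel$ and $F:=\ri\psi_t+\pa_A^2\psi-(\si\cdot B)\psi$. From $\ov\psi\cdot\pa_A\psi=0$ we get
\[2\rIm(\ov\psi\cdot\si\pa_A\psi)=-n\times n_x,\qquad4|\pa_A\psi|^2=|n_x|^2.\]
By $SU(2)$ covariance it suffices to check these at $\psi=(1,0)$. There $\pa_A\psi=(0,\zeta)$ and $n_x=2(\rRe\zeta,\rIm\zeta,0)$. Together with \eqref{eq-n} and \eqref{eq-B}, the first identity gives
\[2\rIm(\ov\psi\cdot\si F)=n_t-n\times(n_{xx}-2B)=0.\]
This forces $F$ to be a real multiple of $\psi$, as one again checks at $\psi=(1,0)$. Hence $F=(|A_\perp|^2+V)\psi$ with a smooth real $V$, which is exactly \eqref{eq-gov}.

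For $t\le0$, both choices give $n=f_2$, $A_\perp=f_2/2$ and $B=-f_2/2$. Thus $V=-\f14+\f12-\f14=0$ and $\cH\psi=0$. Since then $\cH=(\si\cdot(-\ri\nb+A))^2\ge0$, the state $\psi$ is a ground state.

By \eqref{eq-B}, the two magnetic fields differ by $\f12\pa_x^2\{(R-1)f_2+qf_3\}$. The expression in braces changes sign under $x\mapsto x+\pi$. If its second derivative vanishes, it is constant and hence zero, so that $q\equiv0$. The fields therefore differ at the times given by Lemma \ref{lem-pq}.

Finally, we apply to each solution the gauge transformation with
\[\theta=-\Delta^{-1}\rdiv A-|\Om|^{-1}\int_0^t\!\int_\Om V.\]
This gives \eqref{eq-gauge} and preserves all the properties above. For $\ka=-1$ we replace $\psi$ by $(\si\cdot f_1)\psi$. This reverses the two components of $\si$ orthogonal to $f_1$, and only these enter $\si\cdot B$ and $\curl n$.

(b) The triple $A=0$, $V=0$, $\psi=(1,0)$ is a solution with $\rho=1$ and $J=0$. For $\xi\in\mathbb N$, put
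\[\gamma:=\sqrt{\ka^2-1},\qquad u:=(\ri-\gamma)\e^{\gamma\xi^2t}\sin\xi x,\qquad a:=-\ka\rIm u_x.\]
Then $\ri u_t=-u_{xx}-\ri\ka a_x$. Let $\psi^\ve$ solve \eqref{eq-gov} with $A=(0,0,\ve a)$, $V=0$ and $\psi^\ve(0)=(1,\ve u(0))$. For fixed $\xi$, as $\ve\to0$ we have in $C^\infty$
\[\psi^\ve=(1,\ve u)+O(\ve^2),\qquad J^\ve=\ve\,(0,0,a+\ka\rIm u_x)+O(\ve^2)=O(\ve^2).\]
For small $\ve$, depending on $\xi$, condition \eqref{eq-M} holds with $M$ independent of $\xi$. Dividing \eqref{eq-stab} by $\ve$ and letting $\ve\to0$ would give $\e^{\gamma\xi^2T}\le C$ for all $\xi$, which is impossible.
\end{proof}

\section{Concluding Remarks}\label{sec-con}

By a time-slice argument for many-body quantum dynamics, resembling that of \cite{JLY15}, we have shown that the initial state and the current determine the electromagnetic field with Lipschitz stability for $|g|<2$. This covers the standard formulation of time-dependent current-density functional theory, with Coulomb interactions and point nuclei. For the Pauli equation the corresponding statement is false among smooth fields. A theory based on the total Pauli current must therefore restrict the fields or the states further, or use more data.

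Several questions are not settled here. We do not treat the existence of fields producing a prescribed current. We also do not treat uniqueness beyond a zero of the density in $\ov\om$, or in $\BR^3$ without \eqref{eq-supp}. Our counterexamples concern one particle, and for $|g|>2$ they disprove Lipschitz stability but leave uniqueness open.

\appendix
\section{Proof of Lemma \ref{lem-slice}}\label{app-slice}

We first show that, at each time,
\begin{equation}\label{eq-ext}
\|a\|_{L^2(\Om)}\le C\|a\|_{L^2(\om)},\qquad\|v\|_\cX\le C\sup_{\substack{f\in C_0^\infty(\om)\\ \|f\|_{H^3}\le1}}\Big|\int_\Om v\Delta f\Big|.
\end{equation}
In Case (I) this is immediate, since $v$ has mean zero. In Case (II), take a cut-off function in $C_0^\infty(\om)$ equal to $1$ near $K$. By \eqref{eq-supp}, the two right-hand sides control $\|\Delta a\|_{H^{-2}}$ and $\|\Delta v\|_{H^{-3}}$. This bounds the frequencies $|\xi|\ge1$ of $a$ in $L^2$ and of $v$ in $H^{-1}$.

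By compactness of the supports, these norms also control the Fourier transforms of $\Delta a$ and $\Delta v$ in $C^1(|\xi|\le1)$. The first transform vanishes at $0$, because $\Delta a$ is divergence free. Since $\cX$ contains no nonzero polynomial, we recover $a$ and $v$ on dividing by $-|\xi|^2$. For $|\xi|\le1$ their transforms are thus bounded by multiples of $|\xi|^{-1}\in L^2$ and $|\xi|^{-2}\in L^{6/5}$, respectively. The Hausdorff--Young inequality gives \eqref{eq-ext}.

Since $\rho_*\ge r_0/2$ in $\om$, the first inequality in \eqref{eq-est-a} follows. For the second, put $\mathcal D_j:=-\ri\si_j\cdot\nb_j$ and $a_j:=a(x_j)$. The multiplication rule of the Pauli matrices and $\rdiv a=0$ give
\[2G(a)=\sum_j\big\{\ka\,\mathcal D_j(\si_j\cdot a_j)+\ka\,(\si_j\cdot a_j)\mathcal D_j-2\ri(1-\ka)\,a_j\cdot\nb_j\big\}.\]
We have $\|\mathcal D_j\vp\|=\|\nb_j\vp\|$ because $\mathcal D_j^2=-\Delta_j$. Moreover, by \eqref{eq-den},
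\[\sum_j\|(\si_j\cdot a_j)\psi_*\|^2=\int_\Om\rho[\psi_*,\psi_*]|a|^2\le\int_\Om\rho_*|a|^2.\]
Moving $\mathcal D_j$ onto $\vp$ in the first term only, we obtain
\[|\ip{\vp,2G(a)\psi_*}|\le|\ka|\,\|\nb\vp\|\,\|\sqrt{\rho_*}\,a\|_{L^2}+C\|\vp\|_{(3)}\|a\|_{L^2}\|\nb\psi_*\|_{(6)}.\]
On the other hand, testing \eqref{eq-cur} with $a$ yields
\[\int_\Om\rho_*|a|^2=\int_\Om a\cdot(d-rA_*)-\rRe\ip{\vp,2G(a)\psi_*}.\]
Here $\|rA_*\|_{L^2}\le C\|r\|_{L^3}\le C\|\vp\|_{(3)}$. Using the first inequality in \eqref{eq-est-a} and dividing by $\|\sqrt{\rho_*}\,a\|_{L^2}$, we get the second.

To prove \eqref{eq-est-v}, let $f\in C_0^\infty(\om)$ be real with $\|f\|_{H^3}\le1$. Set
\[Y:=\nb f/\rho_*,\qquad u:=\ri G(Y)\psi_*.\]
By \eqref{eq-pos} and \eqref{eq-b2}, $\|Y\|_{H^2}+\|u\|_{H^1}\le C$. We test \eqref{eq-Z} with $Y$. The term with $\pa_ta$ vanishes, because $\int_\Om\nb f\cdot\pa_ta=0$. Hence \eqref{eq-dual} and \eqref{eq-diff} give
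\[\int_\Om Y\cdot Z=2\rRe\ip{\ri\,\pa_t\vp,u}=2\rRe\ip{\cH_*\vp,u}+4\int_\Om a\cdot\Pi[\psi_*,u]+2\int_\Om w\,\rho[\psi_*,u].\]
By \eqref{eq-transp} and \eqref{eq-den}, $2\rho[\psi_*,u]=\Delta f-\f14\rdiv(\rho[\vp,\vp]Y)$. Furthermore, \eqref{eq-M} and \eqref{eq-b1} imply
\[\|w\|_{L^2(\om)}\le C,\qquad\|\rdiv(\rho[\vp,\vp]Y)\|_{L^2}\le C\|\vp\|_{H^1}\|\vp\|_{H^2}\le C\|\vp\|_{H^1}.\]
Estimating the other terms by \eqref{eq-b1}, \eqref{eq-b3}, \eqref{eq-est-Z} and \eqref{eq-est-a}, we find
\[\Big|\int_\Om w\Delta f\Big|\le C\left(\|\vp\|_{H^1}+D\right).\]
Since $\|w-v\|_{H^{-1}}\le C\|a\|_{L^2}$, estimate \eqref{eq-est-v} follows from \eqref{eq-ext}.\qed

\section{Proof of Lemma \ref{lem-glue}}\label{app-glue}

Away from the zeros of $Q$, we can solve the first equation of \eqref{eq-PQ} for $b$. Near these zeros we keep $b=1$ and solve the wave equation sideways, as in control theory (see Li and Rao \cite{LR03}). By oddness it suffices to work on $0\le y\le2\pi$. We mostly omit the index $k$. With $\chi$ as in Section \ref{sec-cex}, put
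\[P^\circ:=(1-\chi)P^-+\chi P^+,\qquad\nu:=\tau/10,\qquad y_i:=i\pi\quad(i=0,1,2).\]

{\bf Step 1. Near the lines $y=y_i$.} Let $\la=(\la_0,\la_1,\la_2)$ be a triple of affine functions of $y$ with $\la_0(0)=\la_2(2\pi)=0$. Such triples form a four-dimensional space, and we take $\la$ in a small fixed ball. Let $P^{(i)}$ solve \eqref{eq-wave} for $|y-y_i|\le\nu$, with $y$ as the evolution variable and with the Cauchy data of $P^\circ+\chi'(s)\la_i(y)$ on $y=y_i$.

The data are bounded in $C^\infty$ and $\ve_k\to0$. Hence, for large $k$, the solution exists in $|s|\le\tau-2|y-y_i|$, has propagation speed less than $2$, and depends smoothly on $\la$. By finite propagation it equals $P^\pm$ for $\pm s\ge7\tau/10$, so we extend it by $P^\pm$ to all $s\in I$. By uniqueness, $P^{(0)}$ and $P^{(2)}$ are odd about $y_0$ and $y_2$.

Take an even $\zeta\in C_0^\infty(-\nu,\nu)$ equal to $1$ on $[-\nu/2,\nu/2]$, and set
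\[P^\la:=P^\circ+\sum_i\zeta(y-y_i)\big(P^{(i)}-P^\circ\big).\]
As $k\to\infty$, we have $P^{(i)}-P^\circ\to u_i$ in $C^\infty$ jointly in $(s,y,\la)$. Here $u_i$ solves $\pa_s^2u_i=\pa_y^2u_i$ with the Cauchy data of $\chi'\la_i$, and vanishes near $s=\pm\tau$. Thus $\int_Iu_i\,\rd s$ is affine in $y$, and it equals $\la_i$. Consequently,
\begin{equation}\label{eq-m}
\int_I(P^\la-P^\circ)\,\rd s\to m_\la(y):=\sum_i\zeta(y-y_i)\la_i(y).
\end{equation}

{\bf Step 2. Between the lines.} On $K_i:=[y_i+\nu/4,\,y_{i+1}-\nu/4]$, $i=0,1$, we seek a solution of the form
\[P=P^\la+\chi'(s)f(y),\qquad Q=h-P_s,\qquad b=1-h/Q.\]
The first equation of \eqref{eq-PQ} then holds identically. The second is the ordinary differential equation
\begin{equation}\label{eq-h}
h_s=P_{ss}-RP_{yy}+\de_k^2(1-h/Q)P,
\end{equation}
which we solve in $s$ with $h=0$ at $s=-\tau$. Its parameters are $y$, $\la$ and the two numbers $f(y)$, $f''(y)$.

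Since $|\be'\sin y|$ is bounded below on $I\times K_i$, the solution exists on $I$ and has $|Q|$ bounded below, provided that $k$ is large and $\la,f,f''$ lie in a small fixed neighborhood of zero. By \eqref{eq-m}, its terminal value $h|_{s=\tau}$ converges to $-m_\la''(y)-f''$, in $C^\infty$ with respect to all parameters. By the implicit function theorem, after shrinking the neighborhood, the condition $h|_{s=\tau}=0$ is equivalent to an equation
\begin{equation}\label{eq-f}
f''=\Gamma_k(y,f,\la),\qquad\mbox{where }\Gamma_k\to-m_\la''(y)\mbox{ in }C^\infty.
\end{equation}
Near both ends of $K_i$, the function $P^\la$ solves \eqref{eq-wave}. There $f=f''=0$ gives $h\equiv0$, so $\Gamma_k(y,0,\la)=0$.

{\bf Step 3. Matching.} Solve \eqref{eq-f} with $f=f'=0$ at the left end of each $K_i$. Let $\Phi_k(\la)\in\BR^4$ collect the values of $(f,f')$ at the two right ends. In the limit $f=\la_i-m_\la$ on $K_i$, which equals $\la_i-\la_{i+1}$ near the right end. Hence $\Phi_k$ converges in $C^\infty$ to a linear map whose kernel is given by $\la_0=\la_1=\la_2$. An affine function vanishing at $0$ and $2\pi$ is zero, so this map is invertible. For large $k$ there is therefore $\la$ with
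\[\Phi_k(\la)=0,\qquad|\la|\le C|\Phi_k(0)|.\]

For this $\la$, uniqueness for \eqref{eq-f} shows that $f$, and hence $h$, vanishes near both ends of $K_i$. So the solution continues smoothly across $y=y_i$ as $(P^{(i)},-\pa_sP^{(i)},1)$. We extend $P,Q$ oddly and $b$ evenly to $4\pi$-periodic functions. Near $s=\pm\tau$, the function $P=P^\pm$ solves \eqref{eq-wave}, and $h=0$ at $s=\pm\tau$. Uniqueness for \eqref{eq-h} gives $h=0$ there.

It remains to estimate the correction. All functions above are bounded in $C^\infty$ uniformly in $k$. The energy estimate for the difference of two solutions of \eqref{eq-wave} therefore gives
\[\|P^\la-P^-\|_{C^m}\le C_m\left(\|P^+-P^-\|_{C^{m+3}}+|\la|\right).\]
For $P=P^-$, equation \eqref{eq-h} has the solution $h=0$. Gronwall's inequality, applied to \eqref{eq-h}, \eqref{eq-f} and their derivatives, thus bounds $\Gamma_k(\,\cdot\,,0,\la)$, $f$ and $h$ in $C^m$ by $C_m\|P^\la-P^-\|_{C^{m+4}}$. Taking $\la=0$, we see that $\Phi_k(0)$ is negligible. Hence so are the chosen $\la$, and then $P-P^-$, $h$ and $b-1$.\qed

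\section{Proof of Lemma \ref{lem-fwd}}\label{app-fwd}

(a) The mixed-norm inequalities in Section \ref{sec-stab} give, uniformly in $t$,
\begin{equation}\label{eq-rel}
\|(\cH+\Delta)u\|+\|(\pa_t\cH)u\|+\|(\pa_t^2\cH)u\|\le C\|u\|_{H^{7/4}}.
\end{equation}
By the Kato--Rellich theorem, $\cH(t)$ is self-adjoint on $H^2$. The rest is Kato's theorem \cite{K53}: a self-adjoint family with a constant domain, which is $C^1$ in $t$ as a bounded operator from that domain, has a unitary propagator that gives classical solutions for data in the domain.

(b) Let $E$ be the spectral projection of $\cH(0)$ onto $[-m,m]$. Since $E$ commutes with $\cH(0)$, \eqref{eq-rel} and interpolation give the elliptic estimate
\[\|u\|_{H^2}\le C\left(\|E\cH(t)u\|+\|u\|\right)\qquad(u=Eu),\]
uniformly in $m$ and $t$. Let $u$ solve $\ri u'=E\cH u$ with $u(0)=E\psi(0)$. Then $\|u\|$ is constant, and $u'(0)$, $u''(0)$ are bounded in $L^2$ by the norm of $\psi(0)$ in $D(\cH(0)^2)$. Differentiating in time, we have
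\[\ri u''=E\cH u'+E\cH'u,\qquad\ri u'''=E\cH u''+2E\cH'u'+E\cH''u.\]
Put $e:=\|u\|+\|u'\|+\|u''\|$. The elliptic estimate yields $\|u\|_{H^2}+\|u'\|_{H^2}\le Ce$, and then the two equations yield $e'\le Ce$. So $u$ is bounded in $W^{1,\infty}(0,T;H^2)$ uniformly in $m$. A weak-$*$ limit solves \eqref{eq-gov}, and it equals $\psi$ by conservation of the $L^2$ norm.

(c) Let $\mathcal S$ be the antisymmetric subspace of $D(\cH(0)^2)$. Define $L_{x,t}\psi(0):=\psi(t)|_{x_1=x}\in L^2(\Om^{N-1})$, so that $\rho(x,t)=N\|L_{x,t}\psi(0)\|^2$. By (b) and the Sobolev embedding, $L_{x,t}$ is bounded on $\mathcal S$ and is $\f12$-H\"older continuous in $(x,t)$ in operator norm. This proves openness.

By (b), applied forward and backward in time, the flow maps $\mathcal S$ onto the antisymmetric part of $D(\cH(t)^2)$. That space is dense in the antisymmetric part of $H^2$. Considering Slater determinants with exactly one orbital not vanishing at $x$, we see that $L_{x,t}$ has infinite rank. By compactness of $\ov\om\times[0,T]$, there is a finite-dimensional real subspace $\mathcal F\subset\mathcal S$ on which the ninth singular value of every $L_{x,t}$ is bounded below.

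Fix $\psi_0\in\mathcal S$, and cover $\ov\om\times[0,T]$ by $O(h^{-4})$ balls of radius $h$ centered in this set. Suppose that $u$ lies in the unit ball of $\mathcal F$ and that $L_{x,t}(\psi_0+u)=0$ at some point. Then $\|L_{x',t'}(\psi_0+u)\|\le Ch^{1/2}$ at one of the centers $(x',t')$. The set of such $u$ thus has measure $O(h^{-4}h^{9/2})$. Letting $h\to0$ shows that it is a null set, which proves density.\qed

\end{document}
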